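\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\D}{D}
\newcommand{\classP}{\mathsf{P}}
\newcommand{\classPP}{\mathsf{PP}}
\newcommand{\classNP}{\mathsf{NP}}
\newcommand{\classNumberP}{\mathsf{\#P}}
\newcommand{\classPSPACE}{\mathsf{PSPACE}}
\newcommand{\classCH}{\mathsf{CH}}
\newcommand{\quantC}{\mathsf{C}}
\newcommand{\classC}{\mathrm C}

\begin{document}

\title[Hardness of Smooth Differential Equations]{Hardness of Smooth Differential Equations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamura, Ota, R\"osnick and Ziegler studied the solution $h$ of
$h(0)=0$, $h'(t)=g(t,h(t))$ for smooth, polynomial-time computable $g$.
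They proved that $h$ can be $\classPSPACE$-hard for $g$ of class $\classC^1$,
and hard for the counting hierarchy for $g$ of class $\classC^k$, with $k$ fixed.
We derive both theorems from one short recursion,
in which every right-hand side is a constant or a single smoothed threshold.
The same proof strengthens the second theorem:
$g$ can be taken to be infinitely differentiable.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function $g$ of two real variables gives rise to the initial value problem
\begin{align}
 \label{eq:ode}
 h(0) &= 0, & \D h(t) &= g(t,h(t)) \quad (t\in[0,1]).
\end{align}
If $g$ is smooth and easy to compute, how hard can it be to compute $h$?
We understand this question in the sense of Computable Analysis~\cite{ko91,weihrauch},
where running time is measured against the number of bits of precision requested
(Section~\ref{section: real}).

Table~\ref{table:related} lists the answers for several classes of $g$.
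For Lipschitz continuous $g$, Ko~\cite{ko83} gave a polynomial-space upper bound,
and Kawamura~\cite{kawamura} showed that it is attained.
Kawamura, Ota, R\"osnick and Ziegler~\cite{korz} took up the classes between Lipschitz and analytic.
Following them, we call $g$ \emph{of class $\classC^{(\infty,k)}$} if its partial derivatives
$\D^{(i,j)}g$ exist and are continuous for all $i,j\in\N$ with $j\le k$.
We allow $k=\infty$, which gives the class $\classC^\infty$.

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\centering
\caption{Bounds on the solution of \eqref{eq:ode} for polynomial-time computable $g$}
\label{table:related}
\small
\begin{tabular}{lll}
Class of $g$ & Upper bound & The solution can be \\ \hline
continuous & --- & non-computable \cite{pourel} \\
Lipschitz & polynomial space \cite{ko83} & $\classPSPACE$-hard \cite{kawamura} \\
$\classC^{(\infty,1)}$ & polynomial space & $\classPSPACE$-hard (\cite{korz}; Theorem~\ref{thm:pspace}) \\
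$\classC^{(\infty,k)}$, $k$ finite & polynomial space & $\classCH$-hard (\cite{korz}; Theorem~\ref{thm:ch}) \\
$\classC^{\infty}$ & polynomial space & $\classCH$-hard (Theorem~\ref{thm:ch}) \\
analytic & polynomial time \cite{kofriedman,muller} & ---
\end{tabular}
\end{table}

Our purpose is to give a simpler proof of the two main theorems of~\cite{korz}.
The first concerns one derivative in the second variable.

\begin{theorem}
\label{thm:pspace}
For some polynomial-time computable $g\colon[0,1]\times[-1,1]\to\R$ of class $\classC^{(\infty,1)}$,
the problem \eqref{eq:ode} has a $\classPSPACE$-hard solution $h\colon[0,1]\to[-1,1]$.
\end{theorem}

The second provides, for each positive integer $k$, a function of class $\classC^{(\infty,k)}$
whose solution is hard for the counting hierarchy $\classCH$ (Section~\ref{section: counting}).
We obtain one function that serves for all $k$.

\begin{theorem}
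\label{thm:ch}
For some polynomial-time computable $g\colon[0,1]\times[-1,1]\to\R$ of class $\classC^{\infty}$,
and hence of class $\classC^{(\infty,k)}$ for every $k$,
the problem \eqref{eq:ode} has a $\classCH$-hard solution $h\colon[0,1]\to[-1,1]$.
\end{theorem}

In both theorems $g$ is Lipschitz continuous, so there is no other solution.

The proofs in \cite{kawamura,korz} first evaluate a formula by a two-dimensional tableau, or difference equation.
They then pack each column of the tableau into the digits of a real number,
design a right-hand side that extracts a digit and interpolates between table entries,
and glue rescaled copies of the resulting equations.
We order the computation so that, whenever a count has to be read,
everything of larger weight has already been erased.
Reading is then a comparison of $h(t)$ with one threshold.
This removes the tableau, its normal forms, and the extraction of digits.
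The gluing is replaced by the substitution $s=1/(1-t)$.
It does not rescale the second variable,
so we need neither the continuation by Taylor polynomials used in \cite{korz}
nor any bound on how the derivatives of a cutoff function grow with their order.
From complexity theory we use only the standard complete problems for $\classPSPACE$ and for the levels of $\classCH$.

Several ideas are inherited.
Evaluating quantified formulas with larger weights controlling smaller ones,
and cleaning up by time reversal, are due to Kawamura~\cite{kawamura}.
Counting quantifiers, geometrically growing exponents for higher smoothness,
and the smooth time profile of a single step come from~\cite{korz}.
The pattern ``compute, use, uncompute'' is Bennett's~\cite{bennett},
and its recursive use on formulas and circuits is familiar from \cite{barrington,benor,catalytic}.
Compressing infinitely many steps into a finite time is a standard device in continuous-time computation~\cite{survey}.

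Maximization and integration are known to yield $\classNP$-hard and $\classNumberP$-hard functions
even from $\classC^\infty$ inputs \cite{friedman}, \cite[Theorems 3.7 and 5.33]{ko91};
see \cite{fono} for a recent extension to linear differential equations.
For \eqref{eq:ode}, the $\classC^\infty$ case was left open in~\cite{korz},
and we have not found a proof of its $\classCH$-hardness in the literature.
We do not decide whether $\classPSPACE$-hardness persists for $k\ge2$.
Section~\ref{section: other}, which is not needed for the main theorems, treats the final value $h(1)$.

\subsection*{Notation}
We write $\N=\{0,1,\dots\}$, and $\D^j v$ for the $j$th derivative of $v$.
The function $\D^{(i,j)}g$ is obtained from $g(t,y)$ by differentiating $j$ times in $y$ and then $i$ times in $t$;
derivatives at the boundary are one-sided.
For $v\colon\R\to\R$ we put $\|v\|=\sup_y|v(y)|$.

\section{The Counting Hierarchy}
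\label{section: counting}

The class $\classCH$ is the union of $\classP$, $\classPP$, $\classPP^{\classPP}$, and so on~\cite{toran,wagner}.
We use it only through formulas.
A \emph{counting formula of depth $d$} is an expression
\begin{equation}
\label{eq:formula}
 \psi=\quantC^{m_d}X_d\cdots\quantC^{m_1}X_1\,\varphi(X_1,\dots,X_d),
\end{equation}
where the $X_i$ are disjoint lists of $l_i$ Boolean variables, the $m_i\in\N$ are written in binary,
and $\varphi$ is a propositional formula in these variables and the constants $0$ and $1$.
If $d=0$, its value $[\psi]\in\{0,1\}$ is that of $\varphi$.
If $d>0$, its \emph{children} are the $2^{l_d}$ formulas of depth $d-1$, one for each assignment to $X_d$,
obtained by dropping the first quantifier and substituting the assignment.
Then $[\psi]=1$ if at least $m_d$ children have value $1$, and $[\psi]=0$ otherwise.

Formulas of positive depth are written as binary strings, called \emph{codes}, in any usual way.
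We allow a code to be padded to any greater length.
Since each quantifier is written out with its threshold and its variables, the length $n$ of a code satisfies
\begin{equation}
\label{eq:size}
 n\ge\sum_{i=1}^d(l_i+2)\ge2 .
\end{equation}

\begin{lemma}[{\cite{stockmeyer}, \cite[Theorem~7]{wagner}}]
\label{lem:complete}
For each language $A\in\classPSPACE$ there is a polynomial-time function that maps each string $x$
to a code of a counting formula whose value is $1$ exactly when $x\in A$.
If $A\in\classCH$, the formulas can be chosen to have a depth that does not depend on $x$.
\end{lemma}

The first assertion is the $\classPSPACE$-hardness of quantified Boolean formulas,
since on a single variable $\exists$ is $\quantC^1$ and $\forall$ is $\quantC^2$.
The second is Wagner's theorem that evaluating formulas of depth $d$ is complete for the $d$th level of $\classCH$.

\section{Computational Complexity of Real Functions}
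\label{section: real}

We use the same notions of computation and hardness as~\cite{korz}.

\begin{definition}
A \emph{name} of $z\in\R$ is a string function that sends $0^p$, for each $p\in\N$,
to one of the integers $\lfloor 2^pz\rfloor$ and $\lceil 2^pz\rceil$, written in binary.
A real function on a compact interval or rectangle is \emph{polynomial-time computable}
if a polynomial-time oracle Turing machine, given any names of the arguments as oracles, computes a name of the value.
\end{definition}

It is enough for the machine to find a rational approximation with error less than $2^{-p-1}$,
because it can then round to the nearest multiple of $2^{-p}$.

\begin{definition}
A language $A$ \emph{reduces} to $h\colon[0,1]\to\R$ if there are points $t_x\in[0,1]$, one for each string $x$,
a polynomial-time function $S$ such that $S(x,\cdot)$ is a name of $t_x$,
and a polynomial-time oracle machine that decides whether $x\in A$ from $x$ and any name of $h(t_x)$.
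The function $h$ is \emph{hard} for a class if every language in the class reduces to it.
\end{definition}

We fix the usual cutoff function $f\colon\R\to[0,1]$, with $f(x)=0$ for $x\le0$, $f(x)=1$ for $x\ge1$, and
\[
 f(x)=\frac{\exp(-1/x)}{\exp(-1/x)+\exp(-1/(1-x))}\qquad(0<x<1).
\]
It is of class $\classC^\infty$, and each $\D^jf$ with $j\ge1$ is bounded and vanishes outside $(0,1)$.
Both $f$ and $\D f$ are polynomial-time computable on $[0,1]$.%
\footnote{The denominator is at least $\exp(-2)$.
The quantities $\exp(-1/x)$ and $x^{-2}\exp(-1/x)$ are below $2^{-p}$ unless $1/x=\mathrm O(p)$,
and in that case they can be evaluated by the exponential series.}

\section{Proof of the Main Theorems}
\label{section: proof}

We prove the two theorems together, with $k=1$ for Theorem~\ref{thm:pspace} and $k=\infty$ for Theorem~\ref{thm:ch}.
Section~\ref{subsection: programs} turns a formula into a finite sequence of functions of $y$
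that shifts a point slightly if the formula is true and leaves it in place otherwise.
Section~\ref{subsection: simulation} shows how one differential equation can run an infinite sequence of such functions.
Section~\ref{subsection: main} applies this to the list of all formulas.

\subsection{Reversible programs}
\label{subsection: programs}

A \emph{step} is a $\classC^\infty$ function $v\colon\R\to\R$, thought of as a velocity field acting for one unit of time.
It \emph{moves $y$ to $y'$} if it has the constant value $y'-y$ on the closed segment between $y$ and $y'$.
A \emph{program} is a finite sequence $P=(v_1,\dots,v_L)$ of steps.
It moves $y_1$ to $y_{L+1}$ if there are $y_2,\dots,y_L$ such that each $v_r$ moves $y_r$ to $y_{r+1}$.
Its \emph{reverse} is $\overline P=(-v_L,\dots,-v_1)$.
Directly from the definition, if $P$ moves $y$ to $y'$, then $\overline P$ moves $y'$ to $y$.

Fix a code of length $n$ of a formula $\psi$ as in \eqref{eq:formula}.
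Truth values at depth $i$ will carry the weight
\begin{equation}
\label{eq:weights}
 w_i=2^{-e_i},\qquad\text{where}\quad
 e_i=\begin{cases}(i+1)n^2&\text{if }k=1,\\ n^{i+2}&\text{if }k=\infty.\end{cases}
\end{equation}
Thus $w_0=2^{-n^2}$, and $w_i$ equals $2^{-n^2}w_{i-1}$ in the first case and $w_{i-1}^{\,n}$ in the second.
In both cases
\begin{equation}
\label{eq:gap}
 w_i\le2^{-n^2}w_{i-1}^{\,j}\qquad\text{for } i\ge1\text{ and } 0\le j\le\min\{k,n-1\}.
\end{equation}

Let $\chi$ be $\psi$ or one of its descendants, and let $i$ be its depth.
If $i=0$, the program $P_\chi$ consists of the single constant step $v_\chi=w_0[\chi]$.
If $i>0$, let $Q$ be the concatenation of the programs of the children of $\chi$,
in the lexicographic order of the assignments, and put
\begin{equation}
\label{eq:recursion}
 P_\chi=Q\;v_\chi\;\overline Q,
 \qquad\text{where}\quad
 v_\chi(y)=w_i\,f\Bigl(\frac{2y}{w_{i-1}}-2m_i+1\Bigr).
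\end{equation}
So $P_\chi$ counts the true children, compares the count with $m_i$, and erases the count.

\begin{lemma}
\label{lem:correct}
For every $y\in[0,2^nw_i]$, the program $P_\chi$ moves $y$ to $y'=y+w_i[\chi]$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being immediate.
Let $i>0$, write $w=w_{i-1}$, and let $c$ be the number of true children of $\chi$.
The program $Q$ moves each $z\in[0,w]$ to $z+cw$.
Indeed, there are at most $2^n$ children and each adds at most $w$,
so the program of each child starts in $[0,2^nw]$, where the induction hypothesis applies.

On the interval $[cw,cw+w/2]$ the argument of $f$ in \eqref{eq:recursion}
is at least $1$ if $c\ge m_i$, and at most $0$ if $c\le m_i-1$.
Hence $v_\chi$ has the constant value $w_i[\chi]$ there.
Both $y$ and $y'$ lie in $[0,w/2]$, because $2^{n+1}w_i\le2^{n+1-n^2}w\le w/2$ by \eqref{eq:gap} and $n\ge2$.
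The three parts of $P_\chi$ therefore make the moves
\[
 y\ \xrightarrow{\ Q\ }\ y+cw\ \xrightarrow{\ v_\chi\ }\ y'+cw\ \xrightarrow{\ \overline Q\ }\ y'.\qedhere
\]
\end{proof}

The program is exponentially long, but its steps are very small and easy to compute.

\begin{lemma}
\label{lem:bounds}
The program $P_\psi$ has the following properties.
\begin{enumerate}
\item\label{item:length}
Its length $L$ is at most $2^n$ and is computable from the code in polynomial time.
\item\label{item:small}
Each of its steps $v$ satisfies $\|\D^jv\|\le2^j\|\D^jf\|\,2^{-n^2}$ for $0\le j\le\min\{k,n-1\}$.
\item\label{item:access}
Given the code, a position $r$ in binary, a rational $y$ and the string $0^p$,
the value of the $r$th step at $y$ can be found within $2^{-p}$ in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{item:length})
The programs at depth $i$ have length $L_i$, where $L_0=1$ and
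$L_i=2^{l_i+1}L_{i-1}+1\le2^{l_i+2}L_{i-1}$.
So $L=L_d\le2^n$ by \eqref{eq:size}.

(\ref{item:small})
Each step is $\pm v_\chi$ for some $\chi$.
At depth $0$ the bound is clear.
At depth $i>0$ we have $\|\D^jv_\chi\|=2^j\|\D^jf\|\,w_i/w_{i-1}^{\,j}$, and \eqref{eq:gap} applies.

(\ref{item:access})
We descend through \eqref{eq:recursion}.
If $r$ is the middle position of the current program, of depth $i$, we stop.
If $r$ lies after the middle, we replace it by $L_i+1-r$ and record a change of sign.
Once $r$ lies before the middle, division of $r-1$ by $L_{i-1}$ identifies a child and a position in its program.
After at most $d$ rounds we know the step as $\pm v_\chi$, with $\chi$ of some depth $i$.
We compute $e_i$ in binary.
If $e_i\ge p$, we output $0$, which is correct as $\|v_\chi\|\le 2^{-e_i}$.
Otherwise the weights occurring in $v_\chi$ have at most $p$ bits, and we evaluate $v_\chi(y)$ from its definition.
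\end{proof}

\subsection{Simulating programs by real functions}
\label{subsection: simulation}

We let the $T$th step of an infinite sequence act during the time interval $[1-1/T,\,1-1/(T+1)]$.
This costs only powers of $T$ in the derivatives.

\begin{lemma}
\label{lem:simulation}
Let $v_1,v_2,\dots$ be steps and let $y_1,y_2,\ldots\in[-1,1]$. Suppose that
\begin{enumerate}
\item[(a)] $v_T$ moves $y_T$ to $y_{T+1}$ for every $T$;
\item[(b)] $T^a\|\D^jv_T\|\to0$ as $T\to\infty$, for all $a,j\in\N$ with $j\le k$;
\item[(c)] given $T$ in binary, a rational $y$ and $0^p$, one can find $v_T(y)$ within $2^{-p}$ in polynomial time.
\end{enumerate}
Then there are a polynomial-time computable $g\colon[0,1]\times[-1,1]\to\R$ of class $\classC^{(\infty,k)}$
and a function $h\colon[0,1]\to[-1,1]$ such that $\D h(t)=g(t,h(t))$ on $[0,1]$ and $h(1-1/T)=y_T$ for all $T$.
\end{lemma}

\begin{proof}
For $t<1$ put $s=1/(1-t)$ and $T=\lfloor s\rfloor$, and define
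\begin{equation}
\label{eq:gh}
 g(t,y)=s^2\,\D f(s-T)\,v_T(y),
 \qquad
 h(t)=y_T+f(s-T)\,(y_{T+1}-y_T).
\end{equation}
Let $g(1,y)=0$ and $h(1)=\lim_Ty_T$.
The limit exists because $|y_{T+1}-y_T|\le\|v_T\|=\mathrm O(T^{-2})$, and it makes $h$ continuous at $1$.

All derivatives of $f$ vanish at $0$ and $1$, so the pieces in \eqref{eq:gh} join to form $\classC^\infty$ functions for $t<1$.
The point $h(t)$ lies between $y_T$ and $y_{T+1}$, where $v_T$ equals $y_{T+1}-y_T$ by (a).
Since $ds/dt=s^2$, this gives $\D h(t)=g(t,h(t))$ for $t<1$.

Next we examine $t=1$.
The $i$th derivative of $s^2\,\D f(s-T)$ with respect to $t$ is a combination of the bounded functions
$\D f(s-T),\dots,\D^{i+1}f(s-T)$, whose coefficients are fixed polynomials in $s$ of degree at most $2i+2$.
So for fixed $i$ and $j\le k$, condition (b) gives
\[
 |\D^{(i,j)}g(t,y)|=\mathrm O\bigl(T^{2i+2}\,\|\D^jv_T\|\bigr)\longrightarrow0
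 \qquad\text{as } t\to1,\text{ uniformly in } y .
\]
By the mean value theorem, a continuous function on $[0,1]$ whose derivative on $[0,1)$ tends to $0$ at $1$
has derivative $0$ at $1$.
Starting from $\D^{(0,j)}g(1,y)=0$, induction on $i$ thus shows that $\D^{(i,j)}g$ exists, vanishes and is continuous at the points $(1,y)$.
So $g$ is of class $\classC^{(\infty,k)}$.
The same fact gives $\D h(1)=0=g(1,h(1))$.

Being continuously differentiable on a rectangle, $g$ is Lipschitz continuous in both variables.
To compute it within $2^{-p}$, we may therefore replace $t$ and $y$ by the approximations with $p+\mathrm O(1)$ bits
that their names supply; these still lie in the rectangle.
If now $t=1$, we output $0$.
Otherwise we compute $s\le2^{p+\mathrm O(1)}$ and $T$ exactly,
and the bounded factors $\D f(s-T)$ and $v_T(y)$ to $3p+\mathrm O(1)$ bits.
By (c), this takes time polynomial in $p$.
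\end{proof}

\subsection{Putting the programs together}
\label{subsection: main}

\begin{proof}[Proof of Theorems \ref{thm:pspace} and \ref{thm:ch}]
To a binary string $u$ of length $n$ assign the integer $N$ with binary expansion $1u$, so that $2^n\le N<2^{n+1}$.
The \emph{block} of $u$ consists of the $2N+1$ integers $T$ with $N^2\le T<(N+1)^2$.
The blocks partition the positive integers.
If $u$ is a code of a formula $\psi$, let the first $2L$ steps $v_T$ in its block be those of $P_\psi\,\overline{P_\psi}$.
They fit, since $L\le2^n\le N$.
Let all other $v_T$ be zero.

By Lemma~\ref{lem:correct}, $P_\psi$ moves $0$ to $w_d[\psi]$, and so $\overline{P_\psi}$ moves this point back to $0$.
Hence every block moves $0$ to $0$, and we obtain points $y_T$ with $y_1=0$ that satisfy (a) of Lemma~\ref{lem:simulation}.
In the block of a code of length $n$, Lemma~\ref{lem:bounds}\,(\ref{item:small}) gives
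$|y_T|\le2L\cdot2^{-n^2}<1$ and, if $j\le k$ and $j<n$,
\[
 T^a\|\D^jv_T\|\le4^{a(n+1)}\cdot2^j\|\D^jf\|\cdot2^{-n^2}.
\]
For fixed $a$ and $j$ this tends to $0$ as $n\to\infty$, which proves (b).
Condition (c) follows from Lemma~\ref{lem:bounds}\,(\ref{item:length}) and (\ref{item:access}),
because $u$ can be read off from $N=\lfloor\sqrt T\rfloor$.

Lemma~\ref{lem:simulation} now yields a polynomial-time computable $g$ of class $\classC^{(\infty,k)}$
and a solution $h$ of \eqref{eq:ode} such that, for every code of a formula $\psi$ of depth $d$,
\[
 h\Bigl(1-\frac1{N^2+L}\Bigr)=y_{N^2+L}=2^{-e_d}\,[\psi].
\]
The rational argument on the left is computable from the code in polynomial time,
and every name of the value returns exactly $[\psi]$ on the query $0^{e_d}$.
It remains to see that this query has polynomial length for the formulas of Lemma~\ref{lem:complete}.
For $k=1$ we have $e_d\le(n+1)n^2$, so every language in $\classPSPACE$ reduces to $h$.
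For $k=\infty$ we have $e_d=n^{d+2}$, and $d$ is a constant for each language in $\classCH$, so every such language reduces to $h$.
\end{proof}

For $k=\infty$ and unbounded depth, the weights are too small to be written down in polynomial time.
This does no harm: the machine for $g$ rounds them to zero, and each reduction visits formulas of only one depth.
That is why the ratio $e_i/e_{i-1}$ may grow with $n$, which is what makes $g$ infinitely differentiable.

\section{Complexity of the Final Value}
\label{section: other}

A language \emph{reduces to a real number} if a polynomial-time oracle machine decides it from any name of that number.
In \cite[Section~5.1]{korz}, tally languages (subsets of $\{0\}^*$) are reduced to $h(1)$.
Our lemmas give these results too, again with $\classC^\infty$ in place of a fixed order of smoothness.

\begin{theorem}
Let $A$ be a tally language in $\classPSPACE$ (respectively, in $\classCH$).
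For some polynomial-time computable $g\colon[0,1]\times[-1,1]\to\R$ of class $\classC^{(\infty,1)}$ (respectively, $\classC^\infty$),
the problem \eqref{eq:ode} has a solution $h$ such that $A$ reduces to $h(1)$.
\end{theorem}

\begin{proof}
Let $k=1$ (respectively, $k=\infty$), and let $\psi_a$ be the formula that Lemma~\ref{lem:complete} assigns to $0^a$.
By adding vacuous quantifiers and padding, we make its depth nondecreasing in $a$ (constant if $k=\infty$)
and the length $n_a$ of its code strictly increasing.
Let $E_a$ be the exponent $e_d$ belonging to this code.
It is polynomially bounded in $a$, and $E_{a+1}\ge E_a+2$ by \eqref{eq:weights}.
Put $z_a=\sum_{b\ge a}2^{-E_b}[\psi_b]$.
Then $0\le z_{a+1}\le2^{-E_a}/3$, so $\overline{P_{\psi_a}}$ moves $z_a$ to $z_{a+1}$ by Lemma~\ref{lem:correct}.

Place $\overline{P_{\psi_a}}$ at the start of the block of its code, for each $a$, and zero steps everywhere else.
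These blocks can be recognized in polynomial time, since $a\le n_a$.
Starting from $y_1=z_0$, the points visited satisfy $|y_T|\le z_0+1/4<1$,
and the hypotheses of Lemma~\ref{lem:simulation} hold as in Section~\ref{subsection: main}.
We obtain $g_0$ and $h_0$ with $h_0(0)=z_0$ and $h_0(1)=\lim_a z_a=0$.
Then $g(t,y)=-g_0(1-t,y)$ and $h(t)=h_0(1-t)$ satisfy \eqref{eq:ode}, and $h(1)=z_0$.
The number $2^{E_a}z_0$ is the sum of an even integer, the bit $[\psi_a]$, and a remainder in $[0,1/3]$.
To decide whether $0^a\in A$, approximate it within $1/8$ and take the parity of the nearest integer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{barrington}
D.~A. Barrington.
Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$.
\emph{J. Comput. System Sci.}, 38(1):150--164, 1989.

\bibitem{benor}
M.~Ben-Or and R.~Cleve.
Computing algebraic formulas using a constant number of registers.
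\emph{SIAM J. Comput.}, 21(1):54--58, 1992.

\bibitem{bennett}
C.~H. Bennett.
Logical reversibility of computation.
\emph{IBM J. Res. Develop.}, 17(6):525--532, 1973.

\bibitem{survey}
O.~Bournez and M.~L. Campagnolo.
A survey on continuous time computations.
In \emph{New Computational Paradigms}. Springer, 2008. arXiv:0907.3117.

\bibitem{catalytic}
H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff, and F.~Speelman.
Computing with a full memory: catalytic space.
In \emph{Proc. 46th ACM Symposium on Theory of Computing}, 2014.

\bibitem{fono}
A.~Fono, N.~Wedlich, H.~Boche, and G.~Kutyniok.
Complexity theory meets ordinary differential equations.
arXiv:2604.09790, 2026.

\bibitem{friedman}
H.~Friedman.
The computational complexity of maximization and integration.
\emph{Adv. Math.}, 53(1):80--98, 1984.

\bibitem{kawamura}
A.~Kawamura.
Lipschitz continuous ordinary differential equations are polynomial-space complete.
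\emph{Comput. Complexity}, 19(2):305--332, 2010. arXiv:1004.4622.

\bibitem{korz}
A.~Kawamura, H.~Ota, C.~R\"osnick, and M.~Ziegler.
Computational complexity of smooth differential equations.
\emph{Log. Methods Comput. Sci.}, 10(1:6):1--15, 2014. arXiv:1311.5414.

\bibitem{ko83}
K.~Ko.
On the computational complexity of ordinary differential equations.
\emph{Inform. and Control}, 58:157--194, 1983.

\bibitem{ko91}
K.~Ko.
\emph{Complexity Theory of Real Functions}.
Birkh\"auser, 1991.

\bibitem{kofriedman}
K.~Ko and H.~Friedman.
Computing power series in polynomial time.
\emph{Adv. in Appl. Math.}, 9(1):40--50, 1988.

\bibitem{muller}
N.~Th. M\"uller.
Uniform computational complexity of Taylor series.
In \emph{Proc. 14th ICALP}, LNCS 267, pages 435--444. Springer, 1987.

\bibitem{pourel}
M.~B. Pour-El and I.~Richards.
A computable ordinary differential equation which possesses no computable solution.
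\emph{Ann. Math. Logic}, 17:61--90, 1979.

\bibitem{stockmeyer}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{Proc. 5th ACM Symposium on Theory of Computing}, pages 1--9, 1973.

\bibitem{toran}
J.~Tor\'an.
Complexity classes defined by counting quantifiers.
\emph{J. ACM}, 38(3):753--774, 1991.

\bibitem{wagner}
K.~W. Wagner.
The complexity of combinatorial problems with succinct input representation.
\emph{Acta Inform.}, 23(3):325--356, 1986.

\bibitem{weihrauch}
K.~Weihrauch.
\emph{Computable Analysis: An Introduction}.
Springer, 2000.

\end{thebibliography}

\end{document}
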